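\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short construction of a group with undecidable word problem
and almost quadratic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ol'shanskii's theorem that the Dehn function of a
finitely presented group with undecidable word problem can satisfy a quadratic
bound at infinitely many integers. The group is obtained from a right-angled
Artin group by adding two generators, some commutation relations and one
further relation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Formulation of the result}

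Fix a finite presentation of a group $G$. The \emph{area} of a word $w$ that is
trivial in $G$ is the least number of conjugates of relators and their inverses
whose product is freely equal to $w$. The \emph{Dehn function} $\delta(n)$ is
the largest area of a trivial word of length at most $n$. It is called
\emph{almost quadratic} if there is a constant $C$ such that $\delta(n)<Cn^2$
for infinitely many $n$.

When the word problem is undecidable, $\delta$ has no recursive upper bound.
Ol'shanskii \cite{O12} discovered that it can nevertheless keep returning to
quadratic size.

\begin{theorem}\label{main}
Some finitely presented group $G$ has undecidable word problem and almost
quadratic Dehn function.
\end{theorem}

The proof in \cite{O12} takes about a hundred pages. It builds a tower of
$S$-machines in the sense of \cite{SBR}, estimates the areas of many kinds of
combs in van Kampen diagrams by means of three boundary invariants, and removes
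hubs by a surgery. Later work on small Dehn functions, such as
\cite{O18,OS20,GW}, develops the same technique. We know of no earlier proof of
Theorem~\ref{main} by another method.

The proof below uses no result of these papers and no analysis of diagrams. We
quote only textbook facts, each stated where it is needed: the universality of
register machines, the recursion theorem, Britton's lemma with the Bass--Serre
tree, and Greendlinger's lemma. The other theorems of \cite{O12}, on the
conjugacy problem and on recursive Dehn functions, are not treated here.

\subsection{A short description of the proof}

In Sections \ref{sreg} and \ref{smach} we construct a machine $M$ whose
configurations are the vectors of $\Z^5$ and whose rules are partial
translations. One cannot decide which configurations are connected to $0$.
However, at infinitely many scales, the length of every reduced computation is
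linear in the size of its two ends, up to a small additive error.

In Section \ref{sgroups} the rules become the stable letters of an HNN
extension $H$ of $\Z^5$. This is a right-angled Artin group. It has two free
subgroups $K_1,K_2$ such that $c\in\Z^5$ lies in $K_1K_2$ exactly when $c$ is
connected to $0$. We put
\[
G=\langle\, H,t_1,t_2\mid [t_1,K_1]=[t_2,K_2]=1,\ (t_1t_2)^5=1\,\rangle .
\]

Two features make areas in $G$ easy to estimate. First, all the memory of $M$
lies in one abelian group. As a result, a quadrilateral in $H$ with two
opposite sides in cosets of $K_1$ or $K_2$ has area at most a constant times
its length times its width, up to a small error (Section \ref{smix}). Second,
the letters $t_1,t_2$ can be removed from a trivial word by Dehn's algorithm
without ever lengthening the word. Apart from a linear term, each step is paid
for by the decrease of a single quadratic quantity, the mixture
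(Section \ref{sbound}).

Several ideas come from earlier work. From \cite{O12} we take the plan of using
a sparse recursively enumerable set, the three stages of the machine (guess,
verify, erase), and the idea of paying for area with a count of separated pairs
of letters, together with the name ``mixture''. Lemma \ref{sparse} is a variant
of the theorem in Sapir's appendix to \cite{O12}, where an idea of Podzorov is
acknowledged; we prove it with Dekker's true stages \cite{D}. Coding registers
by prime exponents is due to Minsky \cite{M}; see also Conway \cite{C}. Letters
centralizing two subgroups and joined by one relation go back to Boone
\cite{B}, and small cancellation arguments for this relation appear in
\cite{SBR,O12}. The semidirect product in Lemma \ref{dehn} is similar to a
graph-wreath product \cite{KM}. Counter machines were simulated in right-angled
Artin groups by Lohrey and Steinberg \cite{LSt}. The closest relative of our
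triple $H,K_1,K_2$ is due to Kazachkov \cite{K}, who obtains from a counter
machine two free subgroups of such a group whose product has undecidable
membership problem. Here we also need control of the lengths of all reduced
computations, and $M$ is designed for that purpose.

\section{A register machine}\label{sreg}

\subsection{Programs and witnesses}

Let $\N=\{0,1,\dots\}$. A \emph{program} has $k\ge1$ registers holding elements
of $\N$, and a finite set of \emph{states} $Q\subset\N$ containing the start
state $0$ and the stop state $1$. Every state $q\ne1$ carries one command, of
one of the following kinds:
\begin{itemize}
\item add $1$ to a given register and go to $q'$;
\item if a given register is positive, subtract $1$ from it and go to $q'$;
otherwise go to $q''$;
\item print a mark and go to $q'$.
\end{itemize}

Let $\varphi_0,\varphi_1,\dots$ be the standard enumeration of the partial
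recursive functions. From $i$ one can effectively find a program with commands
of the first two kinds that computes $\varphi_i$, taking the input and leaving
the output in the first register \cite{M}. Precede it by tests that send it
into an infinite loop unless all the other registers are zero. Follow it by
loops that print the output in unary and empty all the registers. The resulting
program $\Pi_i$ has this property:
\begin{quote}
$(*)$ Started in state $0$, it reaches state $1$ if and only if the registers
initially hold $(s,0,\dots,0)$ with $\varphi_i(s)$ defined. It has then printed
$\varphi_i(s)$ marks, and all its registers are zero.
\end{quote}

Let $p_1=3,p_2,\dots,p_k$ be the first $k$ odd primes, where $k$ is the number
of registers of $\Pi_i$, and let $p$ be the least prime greater than $2p_k$. If
$\Pi_i$ stops on input $s$ after exactly $T$ commands, we call
$g_i(s)=3^sp^T$ the \emph{witness} of this computation.

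\begin{lemma}\label{sparse}
There is an index $i$ such that $f=\varphi_i$ and $g=g_i$ have the following
properties.
\begin{enumerate}
\item[(a)] The function $f$ is total and injective, and $f(\N)$ is not
recursive.
\item[(b)] There are infinitely many $N\in\N$ such that every $s\in\N$
satisfies $g(s)\le N$ or $f(s)\ge3^N$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. We fix this $i$, and call the numbers $N$ in (b)
\emph{good}. From now on, the constants implied by $O(\cdot)$ depend only on
the program $\Pi_i$. In particular, they never depend on $N$.

\subsection{The program as a contracting map}

We store the registers in one integer $z$ and use the prime $p$ as a clock. A
\emph{step} applies to a triple $(q,z,a)\in Q\times\Z\times\Z$ when $q\ne1$ and
$z$ is an odd multiple of $p$. It executes the command of $q$, treating the
exponents of $p_1,\dots,p_k$ in $z$ as the registers and $a$ as the number of
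marks, and it also divides $z$ by $p$. So it has the form
\[
(q,z,a)\mapsto(q',\rho z,a+\eps),\qquad \eps\in\{0,1\},
\]
where $\rho$ is one of the numbers $p_l/p$, $1/(pp_l)$, $1/p$.

Put $P=2pp_1\cdots p_k$ and let $j\in[0,P)$ be the residue of $z$ modulo $P$.
The pair $\tau=(q,j)$ determines whether a step applies. If it does, we call
$\tau$ a \emph{transition}, and $\tau$ also determines $q',\rho,\eps$. Note
that $0<\rho<1/2$ and that $\rho P$ and $\rho j$ are integers.

\begin{lemma}\label{steps}
A sequence of steps leads from $(0,z,0)$ to $(1,1,a)$ if and only if $z=g(s)$
and $a=f(s)$ for some $s$.
\end{lemma}

\begin{proof}
Suppose that $T$ steps do so. A step changes only the exponents of
$p,p_1,\dots,p_k$, and it lowers that of $p$ by one. Hence
$z=p^Tp_1^{r_1}\cdots p_k^{r_k}$, and the program started on $(r_1,\dots,r_k)$
stops after exactly $T$ commands, having printed $a$ marks. By $(*)$, $z=g(s)$
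and $a=f(s)$ with $s=r_1$. The converse is immediate from $(*)$.
\end{proof}

\section{The machine $M$}\label{smach}

\subsection{The rules}

The \emph{configurations} of $M$ are the elements of $A=\Z^5$. We write
$e_1,\dots,e_5$ for the standard basis and $|c|$ for the $\ell^1$-norm of
$c\in A$. Identify the transitions with distinct integers outside $Q$.

The finite set $\Theta$ of \emph{rules} consists of one rule (1) for each state
$q\ne1$, rules (2)--(4) for each transition $\tau=(q,j)$ with its data
$q',\rho,\eps$, and the two rules (5), (6). The letters $x,y,a,b$ are variables
ranging over $\Z$.
\[
\begin{array}{llcl}
(1)&(q,x,y,a,b)&\to&(q,\ x-P,\ y+1,\ a,\ b+P),\\[2pt]
(2)&(q,j,y,a,b)&\to&(\tau,\ \rho j,\ y,\ a+\eps,\ b+j-\rho j),\\[2pt]
(3)&(\tau,x,y,a,b)&\to&(\tau,\ x+\rho P,\ y-1,\ a,\ b-\rho P),\\[2pt]
(4)&(\tau,x,0,a,b)&\to&(q',\ x,\ 0,\ a,\ b),\\[2pt]
(5)&(1,1,0,a,b)&\to&(1,\ 1,\ 0,\ a,\ b+1),\\[2pt]
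(6)&(0,x,0,0,0)&\to&(0,\ x+1,\ 0,\ 0,\ 0).
\end{array}
\]

\emph{Comment.} Rule (6) guesses a witness. Rules (1)--(4) verify it by
carrying out steps. They preserve the sum of the second and fifth coordinates,
so the guess is remembered. Rule (5) erases it after a successful verification.

\medskip

Every rule $\theta$ has the form
\[
\alpha_\theta+v\to\omega_\theta+v\qquad(v\in A_\theta),
\]
where $\alpha_\theta,\omega_\theta\in A$ and the subgroup $A_\theta$ is
generated by some of the $e_l$. Let $\Gamma$ be the graph with vertex set $A$
that has an edge labelled $\theta$ from $\alpha_\theta+v$ to $\omega_\theta+v$
for all $\theta\in\Theta$ and $v\in A_\theta$. Read backwards, this edge has
label $\theta^{-1}$. A \emph{computation} is a path in $\Gamma$, and its label
is its \emph{history}. It is \emph{reduced} if its history is freely reduced.
Since the rules are injective partial maps, this means that the path does not
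backtrack. Put
\[
S_z=(0,z,0,0,0),\qquad E_a=(1,1,0,a,0).
\]

\subsection{Lengths of computations}

Let $\Gamma_0$ be $\Gamma$ without the edges of type (6). We put an arrow on
each edge of $\Gamma_0$. The edges given by one rule of type (1), (3) or (5)
form disjoint lines. Along such a line we direct the arrows towards the unique
vertex with $0\le x<P$, with $y=0$, or with $b=0$, respectively. Edges of types
(2) and (4) are directed as written. The list of rules shows that \emph{at most
one arrow leaves each vertex}. A vertex that no arrow leaves is a \emph{sink}.

\begin{lemma}\label{forest}
\begin{enumerate}
\item[(a)] The graph $\Gamma_0$ is a forest with one sink in each component. A
reduced path in $\Gamma_0$ from $c$ to $c'$ has length $O(|c|+|c'|+1)$, and the
path from $c$ to its sink has length $O(|c|+1)$.
\item[(b)] The sink of the component of $S_z$ is $E_a$ if and only if $z=g(s)$
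and $a=f(s)$ for some $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the arrows from a vertex $(q,z,0,a,b)$, where $q\ne1$ is a state. Write
$z=Py+j$ with $0\le j<P$, so that $|y|\le|z|$. After $|y|$ edges of type (1) we
reach $(q,j,y,a,*)$. If $(q,j)$ is not a transition, this is a sink. Otherwise
one edge of type (2), $|y|$ edges of type (3) and one edge of type (4) take us
to $(q',\rho z,0,a+\eps,*)$. So the arrows carry out the steps. Since the arrows
of type (5) lead from $(1,1,0,a,*)$ to the sink $E_a$, part (b) follows from
Lemma~\ref{steps}.

In the step just described $z$ is odd, so at most $2|z|+2\le4|z|$ edges were
used. As $\rho<1/2$, the whole directed path from $(q,z,0,a,b)$ has at most
$8|z|$ edges of types (1)--(4). The directed path from an arbitrary vertex $c$
ends, or reaches a vertex of this form, or reaches state $1$, within $O(|c|+1)$
edges. Each edge changes the norm by a bounded amount. Hence the path has
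$O(|c|+1)$ edges of types (1)--(4). It has a further $O(|c|+1)$ edges of type
(5), and it ends at a sink. Adjacent vertices lead to the same sink, so each
component has exactly one.

A reduced path cannot go against an arrow and then along an arrow, since only
one arrow leaves the vertex in between. It therefore consists of a directed
path from $c$ followed by the reverse of a directed path from $c'$. This gives
the length bound. If $c=c'$, these two directed paths have the same ends. They
coincide because there are no directed cycles, so the reduced path is empty.
\end{proof}

The next lemma contains all that we shall need to know about $M$.

\begin{lemma}\label{machine}
\begin{enumerate}
\item[(a)] The configuration $E_a$ is connected to $0$ in $\Gamma$ if and only
if $a\in f(\N)$.
\item[(b)] If $N$ is a sufficiently large good number, then every reduced
computation from $c$ to $c'$ with $|c|,|c'|\le N^3$ has length $O(|c|+|c'|+N)$.
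\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_z$ be the component of $S_z$ in $\Gamma_0$. There are two
possibilities.
\begin{enumerate}
\item[(i)] $\Delta_z$ has no edge of type (5). Then $x+b=z$ at each of its
vertices.
\item[(ii)] $\Delta_z$ has an edge of type (5). Then its sink is some $E_a$,
and so $z=g(s)$ and $a=f(s)$ for some $s$.
\end{enumerate}
In both cases $\Delta_z$ determines $z$; in case (ii) this is because $f$ is
injective. Thus the trees $\Delta_z$ are pairwise disjoint. The edges of type
(6) form one line through all the $S_z$, including $S_0=0$. So the component of
$0$ in $\Gamma$ is this line with the tree $\Delta_z$ attached at $S_z$ for
each $z$. Now (a) follows from Lemma \ref{forest}(b).

By Lemma \ref{forest}(a), it suffices to prove (b) for a computation that uses
rule (6). It runs from $c$ to $S_z$ in some $\Delta_z$, then along the line to
some $S_{z'}$, and then to $c'$ in $\Delta_{z'}$. Its length is therefore
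$O(|c|+|c'|+|z|+|z'|+1)$. In case (i) we have $|z|\le|c|$. In case (ii) the
sink $E_{f(s)}$ is within $O(|c|+1)$ edges of $c$, so $f(s)=O(N^3)$. For large
$N$ this gives $f(s)<3^N$, and then $z=g(s)\le N$ because $N$ is good. The same
argument bounds $|z'|$.
\end{proof}

\section{The groups}\label{sgroups}

Inside groups we write $A$ multiplicatively. A vector $c\in A$ also stands for
the word $e_1^{c_1}\cdots e_5^{c_5}$, whose length is $|c|$. The length of any
word $w$ is denoted by $|w|$.

The group $H$ has generators $e_1,\dots,e_5$ and $\theta,\hat\theta$
($\theta\in\Theta$), and relations
\begin{equation}\label{relH}
[e_l,e_m]=1,\qquad [\theta,e_l]=1\ \ (e_l\in A_\theta),\qquad
\hat\theta=\alpha_\theta^{-1}\theta\,\omega_\theta .
\end{equation}
The group $G$ has two more generators $t_1,t_2$ and the additional relations
\begin{equation}\label{relG}
[t_1,\theta]=[t_2,\hat\theta]=1\ \ (\theta\in\Theta),\qquad (t_1t_2)^5=1 .
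\end{equation}
Let $K_1$ and $K_2$ be the subgroups of $H$ generated by the letters $\theta$
and by the letters $\hat\theta$, respectively. The generators of $H$ and their
inverses are \emph{$H$-letters}, and words in them are \emph{$H$-words}. The
letters $t_i^{\pm1}$ are \emph{$t$-letters}, and we put $K(t_i^{\pm1})=K_i$.

All areas refer to the finite presentation \eqref{relH}, \eqref{relG}. The area
of an equality $u=v$ is the area of $uv^{-1}$. It bounds the cost of replacing
a subword $u^{\pm1}$ by $v^{\pm1}$ in any word.

\subsection{Properties of the group $H$}

The generators $\hat\theta$ are redundant, and $H$ is the multiple HNN
extension of $A$ in which $\theta$ centralizes $A_\theta$. We use two standard
facts \cite{LS,S}. By Britton's lemma, $A$ embeds in $H$, and a word in the
$e_l$ and the $\theta$ that involves some $\theta$ and represents an element of
$A$ has a subword $\theta^{\pm1}u\theta^{\mp1}$, where $u$ is a word in the
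$e_l$ representing an element of $A_\theta$. Also, the cosets $hA$ are the
vertices of a tree $\mathcal T$ in which $hA$ is adjacent to $h\theta A$ for
all $h\in H$, $\theta\in\Theta$.

\begin{lemma}\label{quad}
An $H$-word of length $\ell$ that is trivial in $H$ has area $O(\ell^2)$.
\end{lemma}

\begin{proof}
Eliminating the letters $\hat\theta$ costs $O(\ell)$ and leaves a word of
length $O(\ell)$. Suppose that this word is not empty. If some subword in the
$e_l$ contains a letter and its inverse, we cancel the two after $O(\ell)$
commutations. If not, Britton's lemma gives a subword
$\theta^{\pm1}u\theta^{\mp1}$, and every letter of $u$ lies in $A_\theta$. We
then cancel the two $\theta$-letters after $O(\ell)$ commutations. Repeat.
\end{proof}

Killing every $\theta$ defines a retraction $H\to A$. So if an $H$-word $X$
represents $c\in A$, then $|c|=O(|X|)$. Killing $A$ defines a homomorphism onto
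the free group $F(\Theta)$ that sends both $\theta$ and $\hat\theta$ to
$\theta$.

A freely reduced word in the letters $\theta$ is called \emph{straight of type
$1$}. Its copy in the letters $\hat\theta$ is \emph{straight of type $2$}. The
map to $F(\Theta)$ shows that every element of $K_i$ is represented by a unique
straight word of type $i$, and by no shorter $H$-word.

The prefixes $X'$ of an $H$-word give the vertices $X'A$ of a path in
$\mathcal T$, and each letter moves along at most one edge. A straight word $U$
traces a geodesic of length $|U|$, since the image of its path in the Cayley
graph of $F(\Theta)$ is such a geodesic.

\begin{lemma}\label{simul}
Let $c,c'\in A$ and let $U,V$ be straight words.
\begin{enumerate}
\item[(a)] Let $U$ have type $1$ and $V$ type $2$. Then $cV=Uc'$ in $H$ if and
only if $V$ is the copy of $U$ and $U$ is the history of a computation from $c$
to $c'$.
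\item[(b)] If $U,V$ have the same type and $cV=Uc'$ in $H$, then this equality
has area $O(|c|\,|V|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $cV=Uc'$. The map to $F(\Theta)$ shows that $U$ and $V$ agree up
to hats. The words $U$ and $cV$ trace geodesics of $\mathcal T$ with the same
ends, hence the same geodesic. So if $u_m,v_m$ are the $m$-th letters of $U,V$,
then the elements
\[
c^{(0)}=c,\qquad c^{(m)}=u_m^{-1}c^{(m-1)}v_m
\]
all lie in $A$. The last of them is $c'$.

(a) Let $d\in A$. By Britton's lemma, the element
$\theta^{-1}d\hat\theta=\theta^{-1}(d\alpha_\theta^{-1})\theta\omega_\theta$
lies in $A$ exactly when the rule $\theta$ applies to $d$. It is then the
result of applying the rule. The same holds for $\theta d\hat\theta^{-1}$ and
the inverse rule. This proves both implications.

(b) Here $u_m=v_m$, and the retraction to $A$ gives $c^{(m)}=c$ for all $m$.
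Thus $c'=c$, and $c$ commutes with every $\theta$ such that $\theta^{\pm1}$ or
$\hat\theta^{\pm1}$ occurs in $V$. By Britton's lemma, $c\in A_\theta$ for each
such $\theta$. Hence every letter of $c$ commutes with every letter of $V$, at
bounded cost.
\end{proof}

\subsection{Trivial words in the group $G$}

We use Greendlinger's lemma in the following form \cite[Theorem V.4.4]{LS}. Let
$\mathcal R$ be a symmetrized set of words satisfying $C'(\lambda)$ with
$\lambda\le1/6$. Then every nonempty freely reduced word in the normal closure
of $\mathcal R$ contains a subword of some $R\in\mathcal R$ of length greater
than $(1-3\lambda)|R|$.

\begin{lemma}\label{dehn}
Let $w=1$ in $G$. If $w$ has no $t$-letters, then $w=1$ in $H$. Otherwise $w$
has a subword of one of the following forms, in which $Y$ and the $Y_j$ are
$H$-words.
\begin{enumerate}
\item[(I)] $\xi Y\xi^{-1}$, where $\xi$ is a $t$-letter and $Y\in K(\xi)$.
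\item[(II)] $\xi_1Y_1\xi_2Y_2\cdots\xi_6Y_6\xi_7$, where the $\xi_j$ are
alternately $t_1^\eps$ and $t_2^\eps$, in either order, for one $\eps=\pm1$,
and
\[
Y_jY_{j+1}\in K(\xi_j)\quad(1\le j\le5),\qquad
Y_j\in K(\xi_j)K(\xi_{j+1})\quad(1\le j\le6).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the group with generating set $H/K_1\sqcup H/K_2$ and with a relator
$(uv)^5$ for each pair of cosets $u\in H/K_1$, $v\in H/K_2$ that intersect. A
cyclic shift of a relator or of its inverse is determined by its first two
letters. So pieces have length at most $1$, and the presentation satisfies
$C'(1/8)$.

The group $H$ acts on $W$ by translating cosets. By \eqref{relG}, there is a
homomorphism $G\to W\rtimes H$ that is the identity on $H$ and sends $t_i$ to
the generator $K_i$. Write
$w=X_0t_{i_1}^{\eps_1}X_1\cdots t_{i_r}^{\eps_r}X_r$ with $H$-words $X_m$, and
put $v_m=X_0\cdots X_{m-1}K_{i_m}$. The image of $w$ is
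\[
(v_1^{\eps_1}\cdots v_r^{\eps_r})\cdot(X_0\cdots X_r),
\]
so both factors are trivial. This settles the case $r=0$.

Let $r>0$. If $v_1^{\eps_1}\cdots v_r^{\eps_r}$ is not freely reduced, we get
(I). Otherwise Greendlinger's lemma gives more than $\frac58\cdot10$, hence at
least seven, consecutive letters of a relator or its inverse. They have the
same exponent and alternate between two intersecting cosets. The equalities
$v_m=v_{m+2}$ and the conditions $v_m\cap v_{m+1}\ne\emptyset$ are the two
conditions in (II).
\end{proof}

\begin{lemma}\label{undec}
The word problem of $G$ is undecidable.
\end{lemma}

\begin{proof}
Put $w_a=(t_1E_at_2E_a^{-1})^5$. If $E_a=k_1k_2$ with $k_i\in K_i$, then
$w_a=k_1(t_1t_2)^5k_1^{-1}=1$. Conversely, let $w_a=1$. All its $t$-letters are
positive, so it has a subword (II), and hence $E_a\in K_1K_2$. By Lemma
\ref{simul}(a) with $c'$ trivial, $E_a\in K_1K_2$ if and only if $E_a$ is
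connected to $0$ in $\Gamma$. By Lemma \ref{machine}(a), $w_a=1$ if and only if
$a$ belongs to the nonrecursive set $f(\N)$.
\end{proof}

\section{Quadrilaterals and mixture}\label{smix}

In this section and the next, $N$ is a sufficiently large good number and
$n=N^2$.

\subsection{Two area estimates}

\begin{lemma}\label{thin}
Let $XVY=U$ in $H$, where $U,V$ are straight and $X,Y$ are $H$-words. Put
$d=|X|+|Y|$ and $\ell=d+|V|$, and assume that $d\le n$.
\begin{enumerate}
\item[(a)] If $U$ and $V$ have different types, then $\ell=O(d+N)$.
\item[(b)] Whatever the types, the equality has area $O(d\ell+n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|U|\le\ell$. If $|V|\le d$, then $\ell\le2d$ and we are done by
Lemma \ref{quad}. So assume that $|V|>d$, and write $V=V_1V_0V_2$ with
$|V_1|=|X|$ and $|V_2|=|Y|$.

Consider the geodesics in $\mathcal T$ traced by $U$ from the vertex $A$ and by
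$V$ from the vertex $XA$. Their initial vertices are at distance at most $|X|$,
and their terminal vertices at distance at most $|Y|$. Since $\mathcal T$ is a
tree, the first geodesic runs through the part of the second that is traced by
$V_0$, in the same direction. Thus $U=U_1U_0U_2$, where $|U_1|\le2|X|$,
$|U_2|\le2|Y|$, and there are $c,c'\in A$ with
\[
XV_1=U_1c,\qquad cV_0=U_0c',\qquad c'V_2Y=U_2 .
\]
The retraction to $A$ gives $|c|,|c'|=O(d)$. So the first and third equalities
have area $O(d^2)$ by Lemma~\ref{quad}.

If the types agree, the middle equality has area $O(d\ell)$ by Lemma
\ref{simul}(b). The three equalities together turn $XVY$ into $U$, which proves
(b) in this case.

Suppose that the types differ. Apply Lemma \ref{simul}(a) to $cV_0=U_0c'$ if
$U$ has type $1$, and to $c^{-1}U_0=V_0(c')^{-1}$ otherwise. We obtain a
reduced computation of length $|V_0|$ whose ends have norms $|c|$ and $|c'|$.
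These norms are $O(N^2)$, hence at most $N^3$. By Lemma \ref{machine}(b),
$|V_0|=O(d+N)$, which proves (a). Lemma \ref{quad} now bounds the area by
$O(\ell^2)=O(d^2+n)$.
\end{proof}

\begin{lemma}\label{disc}
Let $\{\xi,\eta\}=\{t_1^\eps,t_2^\eps\}$ with $\eps=\pm1$. Let $Y$ be an
$H$-word with $|Y|\le n$ that represents an element of $K(\xi)K(\eta)$. Then
the word $(\xi Y\eta Y^{-1})^5$ is trivial in $G$ and has area $O(|Y|^2+n)$.
\end{lemma}

\begin{proof}
We have $YV=U$ for straight words $U\in K(\xi)$ and $V\in K(\eta)$ of different
types. By Lemma \ref{thin}(a), $|U|,|V|=O(|Y|+N)$. So by Lemma \ref{quad} we
can replace the ten occurrences of $Y^{\pm1}$ by $(UV^{-1})^{\pm1}$ at cost
$O(|Y|^2+n)$. Then $O(|U|+|V|)$ commutations from \eqref{relG} give
$U(\xi\eta)^5U^{-1}$, which has area at most $1$.
\end{proof}

\subsection{Mixture of a divided word}

A \emph{divided word} is a word in the generators of $G$ whose $H$-letters are
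partitioned into subwords called \emph{blocks}. Each block must be a straight
word or a single letter $e_l^{\pm1}$. The $t$-letters belong to no block. The
\emph{mixture} $\mu(w)$ is the number of unordered pairs of occurrences of
$H$-letters in $w$ that lie in different blocks. The following properties are
immediate.
\begin{enumerate}
\item[(M1)] $0\le\mu(w)\le|w|^2$, and $\mu(YY')\ge|Y||Y'|$ for divided
$H$-words $Y,Y'$.
\item[(M2)] Deleting or inverting $t$-letters, while keeping the blocks, does
not change the mixture.
\item[(M3)] Let an $H$-subword $Y$ of $w$ be a union of blocks. If $Y$ is
replaced by a single block of length at most $|Y|$, possibly empty, then the
mixture decreases by at least $\mu(Y)$.
\end{enumerate}

\begin{lemma}\label{merge}
Let $Y$ be a divided $H$-word with $|Y|\le n$ that represents an element of
$K_i$. Let $U$ be the straight word of type $i$ for this element. Then the
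equalities $Y=U$ and $t_i^{\pm1}Y=Yt_i^{\pm1}$ have area $O(\mu(Y)+n)$.
\end{lemma}

\begin{proof}
Let $V$ be a longest straight block of $Y$, or the empty word if there is none.
Put $d=|Y|-|V|$. No block is longer than $|V|+1$, so each letter of $Y$ has at
least $d-1$ letters outside its own block. Hence $2\mu(Y)\ge(d-1)|Y|$, and so
$d|Y|\le2\mu(Y)+n$. Lemma \ref{thin}(b) now gives the bound for $Y=U$. To move
$t_i^{\pm1}$ past $Y$, use this equality twice together with $|U|\le n$
commutations.
\end{proof}

\section{Almost quadratic upper bound}\label{sbound}

\begin{lemma}\label{reduce}
Let $w$ be a divided word of length at most $n$ that is trivial in $G$ and
contains a $t$-letter. Then there is a divided word $w'$ with $|w'|<|w|$ and
$\mu(w')\le\mu(w)$ such that $w=w'$ in $G$ and this equality has area
\[
O\bigl(\mu(w)-\mu(w')+n\bigr).
\]
\end{lemma}

\begin{proof}
Take a subword given by Lemma \ref{dehn}. The $H$-words between its $t$-letters
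are unions of blocks.

\medskip
\textbf{Case (I).} Replace $\xi Y\xi^{-1}$ by the straight word for $Y$, taken
as one block. This shortens the word. It costs $O(\mu(Y)+n)$ by Lemma
\ref{merge}, and the mixture decreases by at least $\mu(Y)$ by (M2) and (M3).

\medskip
\textbf{Case (II).} Put
\[
\mu_0=\max_{1\le j\le5}\mu(Y_jY_{j+1}),\qquad
Z_j=Y_1\cdots Y_{j-1},\qquad \zeta_j=Z_j\xi_jZ_j^{-1}\quad(1\le j\le7).
\]
The subword (II) is freely equal to $\zeta_1\cdots\zeta_7Z_7$. Call an equality
\emph{cheap} if its area is $O(\mu_0+n)$.

By Lemma \ref{merge}, the letter $\xi_j=\xi_{j+2}$ commutes cheaply with
$Y_jY_{j+1}$. So the equalities $\zeta_j=\zeta_{j+2}$ ($1\le j\le5$) are cheap.
Next, let $Y_m$ be the shorter of $Y_1,Y_2$. By (M1),
$|Y_m|^2\le|Y_1||Y_2|\le\mu_0$. The word $(\zeta_m\zeta_{m+1})^5$ is freely
conjugate to $(\xi_mY_m\xi_{m+1}Y_m^{-1})^5$. So the equality
$(\zeta_m\zeta_{m+1})^5=1$ is cheap by Lemma \ref{disc}.

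Let $(j_1,j_2,j_3)$ be one of the triples
\[
(2,3,4),\qquad(2,3,6),\qquad(4,5,6).
\]
The ten indices in $\zeta_1\cdots\zeta_7\zeta_{j_3}\zeta_{j_2}\zeta_{j_1}$
alternate in parity. A bounded number of the equalities $\zeta_j=\zeta_{j+2}$
turns this word into a cyclic shift of $(\zeta_m\zeta_{m+1})^5$. Hence
\begin{equation}\label{swap}
\zeta_1\cdots\zeta_7Z_7=\zeta_{j_1}^{-1}\zeta_{j_2}^{-1}\zeta_{j_3}^{-1}Z_7
\end{equation}
is cheap. Up to free equality, the right-hand side is obtained from the subword
(II) by inverting $\xi_{j_1},\xi_{j_2},\xi_{j_3}$ and deleting the other four
$t$-letters. All the blocks stay as they were.

Choose $j\in\{2,\dots,6\}$ with $\mu(Y_{j-1}Y_j)=\mu_0$. One of the three
triples does not contain $j$, and we apply \eqref{swap} with this triple. Then
$\xi_j$ is deleted, so $Y_{j-1}Y_j$ becomes a subword. It represents an element
of $K(\xi_{j-1})$. By Lemma \ref{merge} we can cheaply replace it by the
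straight word for this element, taken as one block. The resulting word $w'$ is
shorter than $w$, and $\mu(w)-\mu(w')\ge\mu_0$ by (M2) and (M3).
\end{proof}

\noindent\textbf{End of proof of Theorem \ref{main}.}
Let $w$ be a word of length at most $n$ that is trivial in $G$. Divide it by
making each $H$-letter a block, and apply Lemma \ref{reduce} until no
$t$-letter is left. There are at most $n$ applications, and the decreases of
the mixture add up to at most $\mu(w)\le n^2$. So the total cost is $O(n^2)$.
The remaining word has length at most $n$ and is trivial in $H$ by Lemma
\ref{dehn}. Its area is $O(n^2)$ by Lemma \ref{quad}.

Thus $\delta(n)<Cn^2$ whenever $n$ is the square of a sufficiently large good
number, with $C$ independent of that number. There are infinitely many good
numbers, so the Dehn function of $G$ is almost quadratic. By Lemma \ref{undec},
the word problem of $G$ is undecidable. \qed

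\section{Appendix: A sparse recursively enumerable set}

We use Kleene's recursion theorem \cite[Chapter 11]{R}: for every partial
recursive function $\psi(i,s)$ there is an index $i$ such that $\varphi_i$ is
the partial function $s\mapsto\psi(i,s)$.

\begin{proof}[Proof of Lemma \ref{sparse}]
Let $\kappa\colon\N\to\N$ be an injective recursive function whose range $D$ is
not recursive. The witness $g_i(s)$ is a partial recursive function of $(i,s)$,
defined exactly when $\varphi_i(s)$ is. Put
$N_i(r)=\max\{g_i(0),\dots,g_i(r)\}$. By the recursion theorem, there is an $i$
such that
\[
\varphi_i(s)=2^{\kappa(s)}3^{m(s)},\qquad
m(s)=\max\{N_i(r): r<s,\ \kappa(r)<\kappa(s)\},
\]
where the maximum of the empty set is $0$. The right-hand side uses $g_i(r)$
only for $r<s$. So $f=\varphi_i$ is total, by induction on $s$. It is injective
because $\kappa$ is.

Suppose that $f(\N)$ is recursive. We decide whether $j\in D$ by recursion on
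$j$. Knowing $D\cap[0,j)$, we can find all $r$ with $\kappa(r)<j$. Let $r_0$ be
the largest of them and put $m=N_i(r_0)$; if there is none, put $r_0=-1$ and
$m=0$. If $j=\kappa(s)$ with $s>r_0$, then $m(s)=m$. Therefore $j\in D$ if and
only if $j=\kappa(s)$ for some $s\le r_0$ or $2^j3^m\in f(\N)$. This makes $D$
recursive, a contradiction. Part (a) is proved.

Call $r$ a \emph{true stage} if $\kappa(s)>\kappa(r)$ for all $s>r$. There are
infinitely many true stages, since the point where $\kappa$ is least on any ray
$[r_1,\infty)$ is one. Let $r$ be a true stage and put $N=N_i(r)$. If $s\le r$,
then $g(s)\le N$. If $s>r$, then $m(s)\ge N$ and so $f(s)\ge3^N$. Since
$N_i(r)\ge3^r$, we obtain infinitely many such $N$. This proves (b).
\end{proof}

\end{document}
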